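\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the classification of affine Hirsch foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine Hirsch foliation, isotopy, surface bundle}
\subjclass[2020]{57R30, 57K30}

\begin{document}

\begin{abstract}
Yu proved that a closed orientable $3$-manifold carries at most two affine Hirsch foliations up to isotopic leaf-conjugacy. We give a short proof by cut-and-paste, with no use of the JSJ decomposition, the Nielsen--Thurston classification or geometrization. Each such foliation selects a generator of the second homology group, which is infinite cyclic, and this generator determines the foliation. We also recover, from one explicit model, the fact that the numbers $0$, $1$ and $2$ all occur.
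\end{abstract}

\maketitle

\section{Introduction}

Hirsch \cite{Hi} used a closed two-strand braid to produce an analytic foliation with an exceptional minimal set. The recipe works for any $n$-braid that closes up to a knot. Drilling the closed braid out of a solid torus leaves a bundle of $n$-punctured disks over the circle. If the two boundary tori are identified so that boundary circles of fibers match, the fibers join up to form a foliation of a closed $3$-manifold. The identification induces a self-map of the base circle. When this map is conjugate to $z\mapsto z^n$, one speaks of an \emph{affine Hirsch foliation}.

The earlier work on these foliations includes the following.
\begin{itemize}
\item Ghys \cite{Gh} considered the affine version of Hirsch's example, and Bi\'s, Hurder and Shive \cite{BHS} extended the construction, in particular to higher codimension.
\item Alvarez and Lessa \cite[Section 1.3]{AL} proved a uniqueness statement in the two-strand case.
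\item Yu \cite{Yu} treated arbitrary braids and answered the question below.
\end{itemize}

Two foliations of $M$ are \emph{isotopically leaf-conjugate} if some homeomorphism isotopic to the identity carries the leaves of one onto the leaves of the other.

\begin{question}
How many affine Hirsch foliations can one manifold carry, up to isotopic leaf-conjugacy?
\end{question}

\begin{theorem}[Yu]\label{t.main}
On a closed orientable $3$-manifold, the number of affine Hirsch foliations up to isotopic leaf-conjugacy is $0$, $1$ or $2$.
\end{theorem}

\begin{proposition}[Yu]\label{p.examples}
Each of these three numbers occurs.
\end{proposition}

This paper gives simpler proofs of both statements. We keep Yu's general plan, which is to cut two foliations along a common torus and then compare two fibrations. Yu finds that torus by determining all the incompressible tori of $M$. This uses the JSJ decomposition, the Nielsen--Thurston classification, the geometrization of surface bundles and the classification of periodic maps of the disk. Further lemmas show that the strand number and the affine property do not depend on the torus, and determine the boundary slopes of punctured disk fibrations.

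We never list the tori. Instead we record a foliation by a fibration $p$ of the cut-open manifold satisfying $p\circ\varphi=np$, where $\varphi$ is the gluing map. This one equation does three jobs.
\begin{itemize}
\item It gives $H_2(M;\Z)\cong\Z$ and fixes the homotopy class of $p$ up to sign.
\item It survives when the cut is moved to a disjoint homologous torus, and such moves reach every homologous torus.
\item Since $n\neq1$, it lets a rotation remove the integer obstruction to an isotopy between two homotopic solutions.
\end{itemize}
Beyond basic facts, we quote only three elementary lemmas of Waldhausen about $\Sigma\times I$.

Several ingredients are borrowed. The homology of the braid complement is used as in \cite{Yu}. Passing between homologous surfaces through successively disjoint ones is an idea of Scharlemann--Thompson \cite{ST} and Kakimizu \cite{Ka}. Lemma~\ref{l.bundle} is classical, and goes back to Waldhausen \cite{Wa}; we include its proof. For smooth foliations there are much more general theorems on making a torus transverse, by Roussarie \cite{Ro} and Thurston \cite{Th}, and on isotopy of closed $1$-forms, by Laudenbach and Blank \cite{LB}. Cantwell and Conlon \cite[Section 3]{CC} combine them to cut and reglue foliations along tori. We use none of these theorems.

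\section{Preliminaries}

Let $M$ be a closed connected oriented $3$-manifold. Put $I=[0,1]$ and $S^1=\R/\Z$, written additively. A \emph{fibration} is a locally trivial bundle projection.

Let $T\subset M$ be a co-oriented nonseparating torus, and let $N$ be $M$ cut along $T$. The co-orientation points out of $N$ along one boundary torus, $T^{out}$, and into $N$ along the other, $T^{in}$. Let $\varphi\colon T^{out}\to T^{in}$ be the gluing map, and $[T]\in H_2(M;\Z)$ the class of $T$.

\begin{definition}
A \emph{presentation} of a foliation $\cH$ of $M$ is a pair $(T,p)$, where $p\colon N\to S^1$ is a fibration whose fibers are connected and are the leaves of $\cH|_N$, and
\begin{equation}\label{e.main}
p\circ\varphi=np\quad\text{on }T^{out}
\end{equation}
for some integer $n\geq2$. It is a \emph{Hirsch presentation} if the fiber is an $n$-punctured disk, with its outer circle on $T^{out}$ and its $n$ inner circles on $T^{in}$. An \emph{affine Hirsch foliation} is a foliation that has a Hirsch presentation.
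\end{definition}

This is the definition of \cite[Section 2]{Yu}, with the base circle parametrized so that the induced map is $x\mapsto nx$. Note that any fibration with connected fibers satisfying \eqref{e.main} presents a foliation. Adding a constant to $p$, or changing its sign, does not change the fibers.

No smoothness is assumed. Surfaces are locally flat, two-sided and properly embedded, \emph{incompressible} means $\pi_1$-injective, and isotopies are ambient. As usual in dimension three, general position and PL results apply in this setting \cite{Mo,Ha}. We use the following basic facts freely.
\begin{itemize}
\item A surface bundle over $S^1$ whose fiber has boundary and is not a disk is irreducible, with incompressible fibers and boundary. Gluing two incompressible boundary tori of an irreducible manifold preserves irreducibility.
\item In an irreducible manifold, if two incompressible surfaces with disjoint boundaries are isotoped to meet in the fewest circles, then each circle is essential in both (the innermost disk argument).
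\item Homotopic homeomorphisms of a torus are isotopic. Hence homotopic fibrations of a torus over $S^1$ with connected fibers differ by an isotopy.
\end{itemize}

Let $\Sigma$ be a compact connected orientable surface with boundary, and put $L=\Sigma\times\{0\}\cup\partial\Sigma\times I$. The three lemmas of Waldhausen \cite[Corollary 3.2, Lemmas 3.4 and 3.5]{Wa} are these.
\begin{itemize}
\item[(W1)] A connected incompressible surface in $\Sigma\times I$ whose boundary is nonempty and lies in $\Sigma\times\{1\}$ is parallel to a subsurface of $\Sigma\times\{1\}$.
\item[(W2)] A finite union of disjoint incompressible annuli, each joining $\Sigma\times\{0\}$ to $\Sigma\times\{1\}$, is the image of some $\gamma\times I$ under a homeomorphism of $\Sigma\times I$ that is the identity on $L$. Here $\gamma$ is a union of circles.
\item[(W3)] A homeomorphism of $\Sigma\times I$ that is the identity on $L$ is isotopic, relative to the whole boundary, to one that preserves the $I$-coordinate.
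\end{itemize}

\section{Proof of Theorem \ref{t.main}}

We may assume that $M$ carries an affine Hirsch foliation. We begin with homology.

\begin{lemma}\label{l.homology}
Let $(T,p)$ be a Hirsch presentation.
\begin{enumerate}
\item $M$ is irreducible and $H_2(M;\Z)\cong\Z$. Every nonseparating torus is incompressible and represents a generator.
\item If $(T,p')$ is any presentation on the same co-oriented torus, then $p'$ is homotopic to $\pm p$ and satisfies \eqref{e.main} with the same $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\subset T^{out}$ be the outer circle of a fiber, and let $l\subset T^{out}$ be a loop with $p_*(l)=1$. The $n$ inner circles form a basis of the first homology of the fiber. Their sum is $m$, and the monodromy permutes them cyclically. So $m,l$ is a basis of $H_1(N;\Q)$, and each inner circle represents $m/n$. Now $\varphi(m)$ is an inner circle and $p_*(\varphi(l))=n$. Therefore
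\[
\varphi(m)=\pm m/n,\qquad \varphi(l)=nl+cm\quad\text{for some }c\in\Q .
\]
This triangular matrix $\Phi$ does not have $1$ as an eigenvalue. By Mayer--Vietoris, $H_1(M;\Q)\cong\Q\oplus\operatorname{coker}(\Phi-1)=\Q$, so $H_2(M;\Z)\cong H^1(M;\Z)\cong\Z$.

The manifold $N$ is irreducible with incompressible boundary, so $M$ is irreducible. A nonseparating torus represents a generator, since some loop crosses it exactly once. It is incompressible, since a compression would produce a nonseparating sphere. This proves (1).

For (2), let $p'\circ\varphi=n'p'$. Evaluating on $m$ gives $\pm p'_*(m)/n=n'p'_*(m)$, so $p'_*(m)=0$. Thus $p'_*$ is a multiple of $p_*$. Both map $H_1(N;\Z)$ onto $\Z$, because the fibers are connected. Hence $p'_*=\pm p_*$, and evaluating on $l$ gives $n'=n$.
\end{proof}

The next lemma contains all that we need about surface bundles.

\begin{lemma}\label{l.bundle}
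Let $(T,p)$ be any presentation.
\begin{enumerate}
\item An incompressible torus in $N$ can be isotoped, relative to $\partial N$, so that $p$ restricts to a fibration on the torus and on each piece of $N$ cut along it.
\item If a fibration $p'\colon N\to S^1$ is homotopic to $p$ relative to $\partial N$, then $p'\circ h=p$ for some homeomorphism $h$ isotopic to the identity relative to $\partial N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting $N$ along $\Sigma=p^{-1}(0)$ gives $\Sigma\times I$, with $p$ as the second coordinate. Let $F$ be the torus in case (1), and the fiber $p'^{-1}(1/2)$ in case (2). Isotope $F$ relative to $\partial N$ to meet $\Sigma$ in the fewest circles; in case (2), carry $p'$ along. The circles are essential, so they cut $F$ into incompressible pieces in $\Sigma\times I$. No piece is closed, because $\pi_1(\Sigma)$ is free. Moreover,
\begin{equation}\label{e.piece}
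\text{no piece has its whole boundary in one end of }\Sigma\times I .
\end{equation}
Indeed, by (W1) such a piece would be parallel into $\Sigma$, and pushing it across would reduce the number of circles.

(1) The pieces are annuli, and by \eqref{e.piece} they join the two ends. By (W2) and (W3), an isotopy relative to the boundary moves them to the image of $\gamma\times I$ under a level-preserving homeomorphism. This is the required position.

(2) The map $p|_F$ is homotopic to the constant $1/2$ relative to $\partial F$. So it lifts to a function $F\to\R$ equal to $1/2$ on $\partial F$. If $F$ met $\Sigma$, this function would have maximum greater than $1$ or minimum less than $0$. The piece containing that extremum would violate \eqref{e.piece}.

So $F$ lies in $\Sigma\times(0,1)$, with boundary $\partial\Sigma\times\{1/2\}$. Apply (W1), counting $\partial\Sigma\times[1/4,1]$ as part of the top face. It shows that $F$ is parallel to $\Sigma\times\{1\}\cup\partial\Sigma\times[1/2,1]$. The same is true of $\Sigma\times\{1/2\}$. Hence, after an isotopy relative to $\partial N$, we have $p'^{-1}(1/2)=p^{-1}(1/2)$.

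Now cut $N$ along this common fiber. Then $p$ and $p'$ give two product structures on the result, with the same levels on the boundary. We can choose them to agree on $L$, because any isotopy of $\partial\Sigma$ extends over $\Sigma$. Then (W3) provides $h$.
\end{proof}

We now show that the torus of a presentation can be chosen freely in its homology class.

\begin{lemma}\label{l.move}
Let $\cH$ have a presentation on a torus homologous to the co-oriented torus $T$. Then $\cH$ is isotopically leaf-conjugate to a foliation with a presentation on $T$.
\end{lemma}

\begin{proof}
Call a co-oriented torus in the class $[T]$ \emph{good} if it carries a presentation of a foliation isotopically leaf-conjugate to $\cH$. Good tori exist, and goodness is invariant under isotopy. All tori in this class are incompressible by Lemma~\ref{l.homology}.

\emph{Step 1: a torus $S'$ in the class $[T]$ that is disjoint from a good torus $S$ is good.}
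Let $(S,p)$ be the presentation, and let $N$ be $M$ cut along $S$. Since $[S']=[S]$, the torus $S'$ divides $N$ into pieces $A\supset S^{out}$ and $B\supset S^{in}$, and its co-orientation points from $B$ to $A$. By Lemma~\ref{l.bundle}(1), we may assume that $p$ fibers $A$ and $B$. Define
\[
q=np\ \text{ on }A,\qquad q=p\ \text{ on }B .
\]
By \eqref{e.main} these agree along $S$. So $q$ is a fibration of $A\cup_SB$, which is $M$ cut along $S'$. The outgoing copy of $S'$ lies in $B$ and the incoming copy lies in $A$. Hence $q\circ\varphi'=nq$, where $\varphi'$ is the gluing map of $S'$.

If the fibers of $q$ have $d$ components, write $q=dq_0$, where $q_0$ has connected fibers. Then $q_0\circ\varphi'-nq_0$ is killed by $d$, so it is a constant $c$. Choose $a\in S^1$ with $(n-1)a=c$. Then $(S',q_0+a)$ is a presentation of the same foliation.

\emph{Step 2: some good torus is disjoint from $T$.}
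Choose a good torus $S$ meeting $T$ transversely in the fewest circles, and suppose that there is at least one. The circles are essential, so they cut both tori into annuli. Since $[S]=[T]$, there is a locally constant function $M\setminus(S\cup T)\to\Z$ that increases by $1$ on crossing $S$ positively and decreases by $1$ on crossing $T$ positively. Let $R$ be the closure of a region where it is largest. Then $R$ touches $S$ only from the positive side. So in $N$, the manifold $M$ cut along $S$, it misses $S^{out}$.

Let $F$ be the frontier of a thin regular neighborhood of $S^{in}\cup R$ in $N$. It is disjoint from $S$ and homologous to $S$. It is two-sided and made of annuli, so it is a union of tori. It meets $T$ in one circle for each circle of $S\cap T$ that does not lie in $R$, and at least one circle does lie in $R$. Some component of $F$ is homologically nontrivial, so by Lemma~\ref{l.homology} it represents $[T]$ when suitably co-oriented. This component is good by Step 1, and it meets $T$ in fewer circles than $S$ does. This is a contradiction.

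By Steps 2 and 1, $T$ is good.
\end{proof}

\begin{proposition}\label{p.unique}
Let $(T,p)$ be a Hirsch presentation of $\cH$, and let $(T',p')$ be any presentation of $\cH'$. If $[T']=[T]$, then $\cH$ and $\cH'$ are isotopically leaf-conjugate.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.move} we may assume that $T'=T$. By Lemma~\ref{l.homology}(2), after changing the sign of $p'$ if necessary, $p'$ is homotopic to $p$ and has the same $n$.

Any isotopy of $T$ extends to an isotopy of $M$ supported in a collar. Since $p$ and $p'$ restrict to homotopic fibrations of $T^{out}$, we may therefore assume that they agree there. By \eqref{e.main} they then agree on $T^{in}$ too. So $p'-p$ lifts to a function $f\colon N\to\R$ equal to $0$ on $T^{out}$ and to an integer $k$ on $T^{in}$.

We remove $k$ by a rotation. Choose coordinates $(x,y)\in S^1\times S^1$ on $T^{out}$ in which $p=x$. Extend the rotations $(x,y)\mapsto(x+s,y)$ of $T$ to an isotopy $(\rho_s)_{s\in\R}$ of $M$ with $\rho_0=\mathrm{id}$, and put
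\[
p_s=p'\circ\rho_s-s .
\]
The fibers of $p_s$ glue up to the foliation $\rho_s^{-1}(\cH')$. By \eqref{e.main},
\[
p_s=p\ \text{ on }T^{out},\qquad p_s=p+(n-1)s\ \text{ on }T^{in}.
\]
Lift $p_s-p$ to functions $f_s\colon N\to\R$, continuously in $s$ and with $f_0=f$. Then $f_s$ equals $0$ on $T^{out}$ and $k+(n-1)s$ on $T^{in}$. For $s=-k/(n-1)$ it vanishes on all of $\partial N$, so $p_s$ is homotopic to $p$ relative to $\partial N$.

Lemma~\ref{l.bundle}(2) now gives an isotopy of $N$ that carries the fibers of $p$ to those of $p_s$. It is fixed on $\partial N$, so it descends to $M$, where it carries $\cH$ to $\rho_s^{-1}(\cH')$.
\end{proof}

\begin{remark}
The rotation is needed. Adding to $p$ a function that climbs from $0$ to $1$ across a collar of $T^{in}$ gives a fibration with the same boundary values. Corresponding fibers differ by $\pm[T^{in}]\neq0$ in $H_2(N)$, so they are not isotopic relative to the boundary. For this reason Lemma 3.5 in the arXiv version of \cite{Yu}, the counterpart of Lemma~\ref{l.bundle}(2), also needs a hypothesis beyond equality of the boundaries.
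\end{remark}

\begin{proof}[Proof of Theorem \ref{t.main}]
Choose a Hirsch presentation for each affine Hirsch foliation of $M$. By Lemma~\ref{l.homology}, its torus represents one of the two generators of $H_2(M;\Z)\cong\Z$. By Proposition~\ref{p.unique}, foliations with the same generator are isotopically leaf-conjugate.
\end{proof}

\section{Proof of Proposition \ref{p.examples}}

This section is not needed for Theorem~\ref{t.main}. We first check that the two generators give different foliations.

\begin{lemma}\label{l.distinct}
If foliations with presentations $(T,p)$ and $(T',p')$ are isotopically leaf-conjugate, then $[T']\neq-[T]$.
\end{lemma}

\begin{proof}
By \eqref{e.main}, a loop in a leaf with intersection number $j$ with $T$ has holonomy $t\mapsto n^jt$. So its holonomy is repelling exactly when $j>0$. There is such a loop with $j=1$: take $x\in T^{out}\cap p^{-1}(0)$ and join $\varphi(x)$ to $x$ in $p^{-1}(0)$. The conjugacy sends it to a homotopic loop with repelling holonomy, which must therefore have positive intersection number with $T'$.
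\end{proof}

\begin{proof}[Proof of Proposition \ref{p.examples}]
The sphere $S^3$ has no nonseparating torus, so it carries no affine Hirsch foliation.

For the other two cases we replace $S^1$ by the unit circle $U\subset\mathbb C$, written multiplicatively. Let
\[
N=\{(z,\zeta,r,w)\in U\times U\times I\times\mathbb C:\ w^2=(1-r)z+r\zeta\}.
\]
This is a double cover of $U\times U\times I$, branched along the circle $\zeta=-z$, $r=1/2$. For coprime $a,b\geq0$, the map $z^a\zeta^b\colon N\to U$ is a fibration, because the flow $(e^{2i\theta}z,e^{2i\theta}\zeta,r,e^{i\theta}w)$ permutes its level sets transitively. The fiber is a double cover of an annulus branched at $a+b$ points. So it is connected, has Euler characteristic $-(a+b)$, and has at most four boundary circles. In particular, the fibers of $z$ and of $\zeta$ are pairs of pants.

On $T^{out}=\{r=1\}$ use the coordinates $(z,w)$; there $\zeta=w^2$. On $T^{in}=\{r=0\}$ use the coordinates $(w,\zeta)$; there $z=w^2$. In these coordinates define gluing maps
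\[
\varphi_1(z,w)=(z,z^{-1}w),\qquad \varphi_2(z,w)=(z,w).
\]
Both coordinate systems agree with the orientation lifted from $U\times U$, and both maps have determinant $1$. So the glued manifolds $M_1$ and $M_2$ are orientable. In each of them $z\circ\varphi_i=z^2$, so $(T,z)$ is a Hirsch presentation. Write $-T$ for $T$ with the opposite co-orientation.

In $M_2$ we have $(\zeta\circ\varphi_2)^2=\zeta$ on $T^{out}$, so $(-T,\zeta)$ is also a Hirsch presentation. By Lemma~\ref{l.distinct} and Theorem~\ref{t.main}, $M_2$ carries exactly two affine Hirsch foliations.

In $M_1$ put $q=z^2\zeta^3$. On $T^{out}$ we have $q=z^2w^6$ and $q\circ\varphi_1=zw^3$, so $(-T,q)$ is a presentation. Its fiber has Euler characteristic $-5$ and at most four boundary circles, so it has positive genus. Hence the foliation it presents has no planar leaf. But every affine Hirsch foliation has a planar leaf: the full orbit of an irrational point under $x\mapsto nx$ is a tree, and the corresponding leaf consists of punctured disks glued along that tree. By Proposition~\ref{p.unique}, no Hirsch presentation on $M_1$ has class $-[T]$. All of them therefore have class $[T]$, and by the same proposition $M_1$ carries exactly one affine Hirsch foliation.
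\end{proof}

\end{document}
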